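\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{bm}

\begin{document}

\title{Exact power--efficiency limit of overdamped heat engines with bounded stiffness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sharp efficiency bounds for Brownian heat engines usually require slow driving or a harmonic trap, or they involve the unknown distribution of the working substance.
We determine the maximum power at every efficiency for overdamped engines in any dimension whose potential is arbitrary apart from a bound on the magnitude of its Hessian.
The result holds at any driving speed and for any two bath temperatures.
It follows from a local inequality for a regularized entropy, whose integral over one cycle is a global bound.
Fast harmonic Otto cycles approach this bound, so anharmonicity, multiple wells, and interactions give no advantage.
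For Carnot-like cycles with a given entropy change, we also obtain the exact leading efficiency loss at finite temperature difference and a sharp inequality between the global Onsager coefficients.
\end{abstract}

\maketitle

{\sl Introduction}--.
A heat engine that completes its cycle in finite time dissipates, and its efficiency $\eta$ falls below the Carnot value $\eta_{\rm C}$.
This loss has been quantified through the efficiency at maximum power~\cite{Curzon,Schmiedl}, trade-off relations between power and efficiency~\cite{Shiraishi,Dechant}, and thermodynamic geometry~\cite{Brandner,Frim}.

For Gaussian engines, Izumida~\cite{Izumida21} expressed the global Onsager coefficients of a cycle as integrals of local ones and deduced $\eta\le\eta_{\rm C}-\mathcal L^2\epsilon/(T_c\Delta S)$.
Here $\epsilon$ is the inverse period, $\Delta S$ the entropy change, and $\mathcal L$ a thermodynamic length.
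This bound, like its multiple-bath counterpart~\cite{Izumida22}, concerns a prescribed control path and is of first order in the speed and the temperature difference.
Optimal transport~\cite{Aurell} gives bounds that hold for general potentials far from equilibrium~\cite{Fu21,Nakazato,Fu22}; see also Ref.~\cite{VanVu}.
These bounds are saturated when a property of the \emph{state} is prescribed, such as a Wasserstein distance or the Fisher information.
Experiments instead limit the \emph{control}, most often its stiffness.
Optimization under such a limit has been carried out for harmonic traps~\cite{Plata,Chen,Prieto} and for potentials of fixed shape~\cite{Ye}.

To our knowledge, the best performance of a stiffness-limited engine whose potential can change shape freely has not been determined.
The answer could go either way.
The harmonic shape is optimal for a certain information engine~\cite{Saha}.
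In a Brownian gyrator at constant entropy, however, anharmonic traps deliver work at periods for which no harmonic trap does~\cite{Zhao}.

In this Letter, we solve this problem for overdamped engines that alternate between two baths.
We keep the local-to-global strategy of Ref.~\cite{Izumida21}, but replace the local linear response relation by an exact local inequality.
This gives the optimal power--efficiency curve in closed form, with no assumption of Gaussianity, slow driving, or small temperature difference.
We also show that the bound found in Ref.~\cite{Izumida21} for a harmonic trap holds for every potential with the same maximum stiffness, and we extend it to finite temperature differences.

{\sl Model}--.
The working substance has coordinates $\mathbf x\in\mathbb R^n$ and friction coefficient $\gamma$.
It is driven by a potential $U(\mathbf x,t)$ with period $\tau_{\rm cyc}=1/\epsilon$, where $\epsilon$ need not be small.
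The bath temperature $T(t)$ is $T_h$ when $\gamma_q(t)=1$ and $T_c$ when $\gamma_q(t)=0$, with $T_h>T_c>0$.
The periodic function $\gamma_q$ may switch between these values any finite number of times per cycle.

The potential is smooth in $\mathbf x$ and piecewise smooth in $t$.
Its Hessian $\mathrm H\equiv\nabla\nabla U$ obeys the matrix inequalities
\begin{equation}
-\lambda_0\le \mathrm H(\mathbf x,t)\le\lambda_0\quad\text{for all }\mathbf x,t.
\label{eq.stiff}
\end{equation}
Its shape is otherwise free: it may have several wells and may couple the coordinates.

With $\dot Q$ the mean heat flux into the system, the heats per cycle are $Q_h=\int_0^{\tau_{\rm cyc}}\gamma_q\dot Q\,dt$ and $Q_c=\int_0^{\tau_{\rm cyc}}(1-\gamma_q)\dot Q\,dt$.
The global heat flux, power, and efficiency are
\begin{equation}
J_q=\epsilon Q_h,\quad P=\epsilon(Q_h+Q_c),\quad \eta=P/J_q .
\end{equation}
We consider engines, $P>0$.
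The second law then gives $J_q>0$ and $0<\eta<\eta_{\rm C}=1-T_c/T_h$.

{\sl Fokker--Planck dynamics}--.
In the derivations we set $k_{\rm B}=\gamma=\lambda_0=1$, which leaves the unit of energy free.
The distribution $\rho(\mathbf x,t)$ obeys
\begin{equation}
\partial_t\rho=-\nabla\cdot(\rho\mathbf v),\qquad \mathbf v=T\mathbf w-\mathbf g,
\label{eq.fp}
\end{equation}
with $\mathbf w\equiv-\nabla\ln\rho$ and $\mathbf g\equiv\nabla U$.
We consider a periodic solution.
As usual, it is taken to be positive and smooth in $\mathbf x$, with finite second moment and Fisher information, and to decay fast enough for balance equations to have no boundary terms.

For vector fields $\mathbf u,\mathbf u'$ and a matrix field $X$, we define averages per coordinate,
\begin{equation}
(\mathbf u,\mathbf u')\equiv\frac1n\int\rho\,\mathbf u\cdot\mathbf u'\,d\mathbf x,\quad
\overline X\equiv\frac1n\int\rho\,{\rm tr}X\,d\mathbf x,
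\end{equation}
and $\|\mathbf u\|^2\equiv(\mathbf u,\mathbf u)$.
The entropy per coordinate is $s=S/n=-n^{-1}\int\rho\ln\rho\,d\mathbf x$.
Integration by parts gives
\begin{equation}
\dot Q/n=(\mathbf g,\mathbf v),\quad \dot s=(\mathbf w,\mathbf v),\quad (\mathbf w,\mathbf g)=\overline{\mathrm H}.
\label{eq.balance}
\end{equation}

An isotropic Gaussian state is described by its width.
To obtain a substitute for the width of a general state, we introduce
\begin{equation}
\Phi(\rho)\equiv\max_\mu\,[\sigma_0s(\mu)-d(\rho,\mu)].
\label{eq.Phi}
\end{equation}
The maximum is over probability densities $\mu$ with finite second moment, $d\equiv W_2/\sqrt n$ is the normalized quadratic Wasserstein distance, and the length $\sigma_0>0$ is fixed below.
Equation~(\ref{eq.Phi}) is the Pasch--Hausdorff envelope of convex analysis applied to the entropy; its quadratic analogue is the Moreau--Yosida regularization~\cite{Carlen}.
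For an isotropic Gaussian of width $\sigma<\sigma_0$, $\Phi$ equals $\sigma$ up to a constant.

We show in the Supplemental Material that $\Phi$ is absolutely continuous in time and that, at almost every instant,
\begin{equation}
\dot\Phi=(\mathbf e,\mathbf v),\qquad\|\mathbf e\|\le1,
\label{eq.dPhi}
\end{equation}
where the field $\mathbf e$ is constructed from $\rho$ alone.
Moreover, one of two cases occurs.
In case (i), $\mathbf e=\sigma_0\mathbf w$.
In case (ii), $\|\mathbf e\|=1$, and there are an effective width $\sigma\in(0,\sigma_0)$ and a positive-definite symmetric matrix field $Z$ with $\overline Z=1$ such that
\begin{equation}
(\mathbf e,\mathbf g)=\sigma\overline{\mathrm HZ},\quad
(\mathbf e,\mathbf w)=\frac1\sigma\left(1+\frac{\sigma_0\chi}{\sigma_0-\sigma}\right).
\label{eq.proj}
\end{equation}
Here $\chi\equiv\overline{Z+Z^{-1}-2}\ge0$, which vanishes for an isotropic Gaussian.

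{\sl Local and global bounds for arbitrary speed and temperature difference}--.
Fix a number $q$ with $\sqrt{T_c/T_h}<q<1$, and set
\begin{equation}
a\equiv\frac{q^2T_h-T_c}{qT_h+T_c}\in(0,q),\qquad b\equiv qa.
\end{equation}
We choose the unit of energy so that $T_h=1+a$; then $T_c=q^2-b$.
We also define
\begin{align}
\beta&\equiv q^2T_h+b,\\
\Theta&\equiv\beta T_h+T_c=q^2(1+T_h^2)+ab\le6q^2,\label{eq.Theta}\\
M(\sigma)&\equiv\Theta+2b\sigma-2\beta\sigma^2 .
\end{align}
The inequality in Eq.~(\ref{eq.Theta}) uses $T_h<2$ and $ab<q^2$.
We take $\sigma_0$ to be the positive root of $M$.
Since $M(1)=ab+b^2>0$ and $M(\sqrt{T_h})=q^2(1-T_h^2)-b(\sqrt{T_h}-1)^2<0$, we have
\begin{equation}
1<\sigma_0<\sqrt{T_h},\quad
M(\sigma)=(\sigma_0-\sigma)\Big(2\beta\sigma+\frac{\Theta}{\sigma_0}\Big).
\label{eq.M}
\end{equation}
We shall also use the identity
\begin{align}
G(\sigma)&\equiv(\beta\sigma^2-2b\sigma-T_c)(T_h-\sigma^2)/\sigma^2\nonumber\\
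&=b^2-\frac{(\sigma-1)^2}{\sigma^2}\left(\beta\sigma^2+2q^2T_h\sigma+T_cT_h\right),
\label{eq.G}
\end{align}
which is verified by expanding both sides.
It shows that $G(\sigma)\le b^2$ for all $\sigma>0$.

We now prove the \emph{local} inequality
\begin{equation}
r\equiv(\beta\gamma_q+1-\gamma_q)\frac{\dot Q}{n}-\frac{d}{dt}(T_cs+2b\Phi)\le b^2 .
\label{eq.local}
\end{equation}
In the language of control theory, $T_cs+2b\Phi$ is a storage function~\cite{Willems}.

In contact with the cold bath, $\mathbf g-T_c\mathbf w=-\mathbf v$.
Equations~(\ref{eq.balance}) and (\ref{eq.dPhi}) then give
\begin{equation}
r=-\|\mathbf v\|^2-2b(\mathbf e,\mathbf v)\le b^2\|\mathbf e\|^2\le b^2 .
\end{equation}
In contact with the hot bath,
\begin{equation}
r=(\beta\mathbf g-T_c\mathbf w-2b\mathbf e,\;T_h\mathbf w-\mathbf g).
\label{eq.hot}
\end{equation}
In case (i), this concave function of $\mathbf g$ is largest at $\mathbf g=\sigma_0^2\mathbf w$, because $M(\sigma_0)=0$.
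Hence $r\le G(\sigma_0)\|\mathbf e\|^2\le b^2$.

In case (ii), we expand Eq.~(\ref{eq.hot}) as
\begin{align}
r={}&\Theta\overline{\mathrm H}-\beta\|\mathbf g\|^2-T_cT_h\|\mathbf w\|^2\nonumber\\
&-2bT_h(\mathbf e,\mathbf w)+2b(\mathbf e,\mathbf g).
\label{eq.expand}
\end{align}
Let $\delta\equiv\overline{(1-\mathrm H)Z}\ge0$, so that $(\mathbf e,\mathbf g)=\sigma(1-\delta)$.
Projection onto the unit vector $\mathbf e$ gives
\begin{equation}
\|\mathbf g\|^2\ge\sigma^2(1-2\delta),\quad
\|\mathbf w\|^2\ge\frac1{\sigma^2}\Big(1+\frac{2\sigma_0\chi}{\sigma_0-\sigma}\Big).
\label{eq.norms}
\end{equation}
Equation~(\ref{eq.stiff}) implies $(1-\mathrm H)^2\le2(1-\mathrm H)$ at every point.
The Cauchy--Schwarz inequality for the matrices $(1-\mathrm H)Z^{1/2}$ and $Z^{1/2}-Z^{-1/2}$ therefore yields
\begin{align}
\overline{\mathrm H}-(1-\delta)&=\overline{(1-\mathrm H)(Z-1)}\nonumber\\
&\le\Big[\overline{(1-\mathrm H)^2Z}\,\chi\Big]^{1/2}\le\sqrt{2\delta\chi}.
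\label{eq.key}
\end{align}
Inserting Eqs.~(\ref{eq.proj}), (\ref{eq.norms}), and (\ref{eq.key}) into Eq.~(\ref{eq.expand}), we find
\begin{align}
&r\le G(\sigma)-M(\sigma)\delta-C(\sigma)\chi+\Theta\sqrt{2\delta\chi},\label{eq.r}\\
&C(\sigma)\equiv\frac{2\sigma_0T_h(T_c+b\sigma)}{\sigma^2(\sigma_0-\sigma)}.
\end{align}
The last term in Eq.~(\ref{eq.r}) bounds the gain from deforming the state and the potential, and the two preceding terms are the costs.
To compare them, we use Eq.~(\ref{eq.M}) to write
\begin{equation}
MC=2T_h\Big(\frac{T_c}{\sigma}+b\Big)\Big(2\beta\sigma_0+\frac{\Theta}{\sigma}\Big).
\end{equation}
This decreases with $\sigma$, so it is at least its value at $\sigma_0$.
Using $T_h\ge\sigma_0^2$, $T_c+b\sigma_0\ge q^2$, $2\beta\sigma_0^2\ge\Theta$, and Eq.~(\ref{eq.Theta}), we obtain
\begin{equation}
MC\ge4q^2\Theta\ge\tfrac23\Theta^2 .
\end{equation}
Thus $M\delta+C\chi\ge2\sqrt{MC\delta\chi}\ge\Theta\sqrt{2\delta\chi}$, and $r\le G(\sigma)\le b^2$.
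This completes the proof of Eq.~(\ref{eq.local}).

Both $s$ and $\Phi$ return to their initial values after one period.
Averaging Eq.~(\ref{eq.local}) therefore gives the \emph{global} inequality
\begin{equation}
\epsilon(\beta Q_h+Q_c)\le nb^2
\label{eq.global}
\end{equation}
for every admissible $q$.

{\sl Thermodynamic efficiency}--.
For an engine of efficiency $\eta$, we choose $q=\sqrt{1-\eta}$, so that $Q_c=-q^2Q_h$.
Since $\beta-q^2=b(1+q)=q^2T_h-T_c$, Eq.~(\ref{eq.global}) becomes $J_q\le n(q^2T_h-T_c)/(1+q)^2$.
Restoring units, we arrive at our first main result:
\begin{equation}
P\le\frac{n\lambda_0k_{\rm B}T_h}{\gamma}\,
\frac{\eta(\eta_{\rm C}-\eta)}{\left(1+\sqrt{1-\eta}\right)^2}.
\label{eq.main}
\end{equation}
No property of the state appears on the right-hand side, in contrast to the trade-off relations of Refs.~\cite{Shiraishi,Dechant}.
The example below shows that Eq.~(\ref{eq.main}) cannot be improved for any $\eta$, $n$, $T_h$, or $T_c$.
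Solving it for $\eta$ gives the efficiency bound at a given speed and heat intake,
\begin{equation}
\eta\le1-\left[\frac{j+\sqrt{1-\eta_{\rm C}(1-j)}}{1-j}\right]^2,\quad
j\equiv\frac{\gamma Q_h\epsilon}{n\lambda_0k_{\rm B}T_h}.
\label{eq.speed}
\end{equation}

The maximum power follows from Eq.~(\ref{eq.global}) with $\beta=1$.
This corresponds to the root $q_*\in(0,1)$ of $q_*^3+q_*^2-q_*=T_c/T_h$, for which $b=1-q_*$ and $T_h=1/q_*$ in our units.
Thus
\begin{equation}
P\le\frac{n\lambda_0k_{\rm B}T_h}{\gamma}\,q_*(1-q_*)^2 .
\label{eq.Pmax}
\end{equation}
Equation~(\ref{eq.Pmax}) also holds for any temperature protocol with $T_c\le T(t)\le T_h$.
Indeed, for $\beta=1$ and given $\rho$ and $U$, the quantity $r$ is affine in $T$, and we have bounded it at both endpoints.

For comparison, Ref.~\cite{Fu21} bounds the power by $k_{\rm B}^2(T_h-T_c)^2I/(16\gamma)$, where $I=n\|\mathbf w\|^2$ is the Fisher information.
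Equation~(\ref{eq.stiff}) guarantees $I\le n\lambda_0/(k_{\rm B}T_c)$ [Eq.~(\ref{eq.S_fisher})].
The resulting estimate matches Eq.~(\ref{eq.Pmax}) to leading order in $T_h-T_c$, but diverges as $T_c\to0$.
The exact limit is finite, with $q_*(1-q_*)^2\to[(\sqrt5-1)/2]^5\simeq0.090$.

We next consider Carnot-like cycles, which have one hot stroke of duration $\mathcal T_h\tau_{\rm cyc}$ and one cold stroke.
Let $\Delta S>0$ be the entropy gained on the hot stroke, and define
\begin{equation}
K\equiv\frac{\gamma nk_{\rm B}\big(e^{\Delta S/nk_{\rm B}}-1\big)^2}{\lambda_0\Delta S}
\left(\frac{T_c}{T_h\mathcal T_h}+\frac1{1-\mathcal T_h}\right).
\end{equation}
Our second main result, derived in the Supplemental Material, is
\begin{align}
\eta&\le\eta_{\rm C}-(T_c/T_h)K\epsilon\quad\text{for every }\epsilon,\label{eq.all}\\
\sup\eta&=\eta_{\rm C}-K\epsilon+O(\epsilon^{3/2})\quad\text{as }\epsilon\to0.\label{eq.slow}
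\end{align}
The supremum is over all potentials obeying Eq.~(\ref{eq.stiff}), at fixed $n$, $\Delta S$, $\mathcal T_h$, $T_h$, and $T_c$.

In the linear response regime, the global Onsager coefficients enter through $\eta=\eta_{\rm C}-(L_{ww}/L_{qw})\epsilon$ and $L_{qw}=T_c^2\Delta S$~\cite{Izumida21}.
Whenever this expansion applies, Eq.~(\ref{eq.all}) with $T_h\to T_c$ gives
\begin{equation}
L_{ww}\ge\frac{\gamma nk_{\rm B}T_c^2}{\lambda_0\mathcal T_h(1-\mathcal T_h)}
\left(e^{L_{qw}/nk_{\rm B}T_c^2}-1\right)^2 .
\label{eq.onsager}
\end{equation}
The reversible coefficient thus sets a minimum for the dissipative one, whatever the control path.

{\sl Example: Brownian heat engine}--.
We now show that the isotropic trap $U=\lambda(t)|\mathbf x|^2/2$ reaches the limits in Eqs.~(\ref{eq.main}), (\ref{eq.slow}), and (\ref{eq.onsager}).
The width $\xi$ of its Gaussian state obeys
\begin{equation}
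\gamma\dot\xi=k_{\rm B}T/\xi-\lambda\xi,
\label{eq.width}
\end{equation}
and the heat flux is $\dot Q=n\lambda\xi\dot\xi$.

First, take the Otto cycle~\cite{Ye} with $\lambda=\lambda_0$ on the hot stroke and $\lambda=q^2\lambda_0$ on the cold stroke.
Its efficiency is $1-q^2$ at every speed.
The variance $\xi^2$ relaxes exponentially on each stroke, and periodicity gives
\begin{equation}
Q_h=\frac{nk_{\rm B}(T_h-T_c/q^2)}{\coth z_h+\coth z_c},
\end{equation}
with $z_h=\lambda_0\mathcal T_h/(\gamma\epsilon)$ and $z_c=q^2\lambda_0(1-\mathcal T_h)/(\gamma\epsilon)$.
We choose $\mathcal T_h=q/(1+q)$ and use $\coth z\le1/z+z/3$.
The ratio of the power to the right-hand side of Eq.~(\ref{eq.main}) is then at least
\begin{equation}
\frac1{1+z_hz_c/3}\ge\left[1+\frac1{12}\Big(\frac{\lambda_0}{\gamma\epsilon}\Big)^2\right]^{-1}.
\end{equation}
This tends to one for fast switching, a limit that is also optimal for two-level engines~\cite{Erdman}.
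A period of one relaxation time $\gamma/\lambda_0$ already yields $12/13$ of the bound.
At a prescribed $\epsilon$, Eq.~(\ref{eq.speed}) is approached by repeating the Otto cycle many times within one period.

Second, let $\xi$ vary linearly in time on each stroke~\cite{Schmiedl}, between $\xi_0=\sqrt{k_{\rm B}T_h/\lambda_0}$ and $\xi_0e^{\Delta S/nk_{\rm B}}$.
By Eq.~(\ref{eq.width}), the required stiffness lies in $(0,\lambda_0]$ for small $\epsilon$.
The efficiency is $\eta_{\rm C}-K\epsilon+O(\epsilon^2)$, and Eq.~(\ref{eq.onsager}) is saturated as $T_h\to T_c$.
In that limit, for $n=1$ and $\Delta S=(k_{\rm B}/2)\ln(\lambda_0/\lambda_1)$,
\begin{equation}
K=\frac{2\gamma\big(\lambda_1^{-1/2}-\lambda_0^{-1/2}\big)^2}{\mathcal T_h(1-\mathcal T_h)\ln(\lambda_0/\lambda_1)}.
\end{equation}
This is the coefficient obtained for the harmonic trap in Ref.~\cite{Izumida21}.
By Eq.~(\ref{eq.all}), no anharmonic potential obeying Eq.~(\ref{eq.stiff}) with the same $\Delta S$ and $\mathcal T_h$ has a smaller one.

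The pointwise form of Eq.~(\ref{eq.stiff}) matters.
The Supplemental Material constructs an engine that has $\overline{\mathrm H}\le\lambda_0$ at all times and violates Eq.~(\ref{eq.main}).
Hence no argument based on the mean stiffness alone can give Eq.~(\ref{eq.main}).

{\sl Concluding perspective}--.
We have found the exact power--efficiency limit of overdamped two-bath engines with bounded stiffness, and shown that harmonic traps approach it.
For Carnot-like cycles, we have extended the linear response bound for a harmonic trap to all such potentials and to finite temperature differences.

Several cases remain open.
For a single hot stroke at a prescribed finite period, we have determined the optimum only to first order in $\epsilon$.
For continuously varying temperature, we have determined the maximum power but not the full curve.
Finally, the overdamped description omits the heat carried by kinetic energy~\cite{Arold}, and including it would require an analogue of $\Phi$ in phase space.

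\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\textbf{\large Supplemental Material for ``Exact power--efficiency limit of overdamped heat engines with bounded stiffness''}
\end{center}

\section{Derivation of Eqs.~(\ref{eq.dPhi}) and (\ref{eq.proj})}

We use three known results from optimal transport.

(A) A solution of Eq.~(\ref{eq.fp}) satisfies $d(\rho_t,\rho_{t'})\le\int_t^{t'}\|\mathbf v\|\,dt''$.
For almost every $t$, the distance between $\rho_{t+h}$ and the image of $\rho_t$ under $\mathbf x\mapsto\mathbf x+h\mathbf v$ is $o(h)$ (Ref.~\cite{AGS}, Theorem 8.3.1 and Proposition 8.4.6).

(B) Let $\mu$ minimize $\int\mu\ln\mu+W_2^2(\rho,\mu)/(2\tau)$, which is one step of the Jordan--Kinderlehrer--Otto scheme~\cite{JKO}.
Let $\nabla\psi$, with $\psi$ convex, be the optimal map from $\mu$ to $\rho$.
Then $\mu$ has an integrable weak gradient and $\tau\nabla\mu(\mathbf y)=[\nabla\psi(\mathbf y)-\mathbf y]\mu(\mathbf y)$ (Ref.~\cite{AGS}, Secs.~10.1 and 10.4).

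(C) The optimal map between two positive, locally H\"older continuous densities on $\mathbb R^n$ is a $C^1$ diffeomorphism of $\mathbb R^n$~\cite{Cordero}.

The maximum in Eq.~(\ref{eq.Phi}) is attained.
Indeed, $s(\mu)$ is at most the entropy of a Gaussian with the same second moment, so it grows at most logarithmically with $d(\rho,\mu)$.
A maximizing sequence thus has bounded second moments and a weakly convergent subsequence.
Along this subsequence, $s$ is upper semicontinuous and $d$ is lower semicontinuous.

The triangle inequality gives $|\Phi(\rho)-\Phi(\rho')|\le d(\rho,\rho')$.
By (A), $\Phi(\rho_t)$ is therefore absolutely continuous.
We fix a time $t$ at which $\Phi$ and $s$ are differentiable and the second statement of (A) holds, and we choose a maximizer $\mu$ for $\rho=\rho_t$.

\emph{Case (i): $\mu=\rho$.}
The nonnegative function $\Phi-\sigma_0s$ vanishes at time $t$, so $\dot\Phi=\sigma_0\dot s=(\sigma_0\mathbf w,\mathbf v)$.
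Now displace $\rho$ by $h\mathbf u$, with $h>0$ small and $\mathbf u$ smooth and compactly supported.
This changes $s$ by $h(\mathbf w,\mathbf u)+o(h)$ and moves the distribution by a distance of at most $h\|\mathbf u\|$.
Maximality of $\rho$ requires $\sigma_0(\mathbf w,\mathbf u)\le\|\mathbf u\|$ for every such $\mathbf u$.
Hence $\mathbf e=\sigma_0\mathbf w$ has $\|\mathbf e\|\le1$.

\emph{Case (ii): $D\equiv d(\rho,\mu)>0$.}
We have $d\le(d^2+D^2)/(2D)$, with equality at $d=D$.
Thus $\mu$ also maximizes $\sigma_0s-d^2/(2D)$, and (B) applies with $\tau=\sigma_0D$.

The density $\mu$ is positive almost everywhere.
Otherwise, we could mix it with a fraction $h$ of a uniform density on a bounded part of its zero set.
This would raise the entropy by $h\ln(1/h)+O(h)$ and $W_2^2$ by at most $O(h)$, contradicting optimality.
The convex function $\psi$ is therefore finite everywhere, and (B) integrates to $\mu\propto\exp[(\psi-|\mathbf y|^2/2)/\tau]$.
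This density is positive and locally Lipschitz, so (C) applies.

Let $\mathbf y(\mathbf x)$ be the inverse of $\nabla\psi$, that is, the optimal map from $\rho$ to $\mu$.
Its Jacobian $Y(\mathbf x)$ is symmetric and positive definite.
We define
\begin{equation}
\mathbf e\equiv\frac{\mathbf y(\mathbf x)-\mathbf x}{D}=-\sigma_0(\nabla\ln\mu)(\mathbf y(\mathbf x)),
\label{eq.S_e}
\end{equation}
where the second form follows from (B).
The first form shows that $\|\mathbf e\|=1$.
Using $\mu$ as a trial density at time $t+h$, we obtain from (A)
\begin{equation}
\Phi(\rho_{t+h})\ge\sigma_0s(\mu)-\|\mathbf y-\mathbf x-h\mathbf v\|+o(h)=\Phi(\rho_t)+h(\mathbf e,\mathbf v)+o(h).
\end{equation}
This holds for both signs of $h$, which proves Eq.~(\ref{eq.dPhi}).

Next, we use the second form of Eq.~(\ref{eq.S_e}), change variables to $\mathbf y$, and integrate by parts.
For $\mathbf u=\mathbf y$, $\mathbf x$, or $\mathbf g$, this gives
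\begin{equation}
(\mathbf e,\mathbf u)=-\frac{\sigma_0}{n}\int\nabla\mu(\mathbf y)\cdot\mathbf u(\nabla\psi(\mathbf y))\,d\mathbf y
=\sigma_0\overline{(\nabla\mathbf u)Y^{-1}}.
\end{equation}
Together with integration by parts in $\mathbf x$, we obtain
\begin{equation}
(\mathbf e,\mathbf y)=\sigma_0,\quad
(\mathbf e,\mathbf x)=\sigma_0\overline{Y^{-1}},\quad
(\mathbf e,\mathbf g)=\sigma_0\overline{\mathrm HY^{-1}},\quad
(\mathbf w,\mathbf y)=\overline Y,\quad
(\mathbf w,\mathbf x)=1.
\label{eq.S_parts}
\end{equation}
These integrations are justified by inserting a smooth cutoff at radius $R$ that increases to one as $R\to\infty$.
All the vector fields are square integrable, so the terms containing the gradient of the cutoff are $O(1/R)$.
Monotone convergence applies to the positive functions ${\rm tr}\,Y^{\pm1}$ and shows that they are integrable.
Dominated convergence then applies to ${\rm tr}(\mathrm HY^{-1})$, whose magnitude is at most ${\rm tr}\,Y^{-1}$.

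Since $\mathbf x=\mathbf y-D\mathbf e$, the first two identities in Eq.~(\ref{eq.S_parts}) give $\sigma_0\overline{Y^{-1}}=\sigma_0-D$.
We set
\begin{equation}
\sigma\equiv\sigma_0-D\in(0,\sigma_0),\qquad Z\equiv(\sigma_0/\sigma)Y^{-1}.
\end{equation}
Then $\overline Z=1$, $(\mathbf e,\mathbf g)=\sigma\overline{\mathrm HZ}$, and $\overline Y=(\sigma_0/\sigma)(1+\chi)$.
Substituting the last relation into $(\mathbf e,\mathbf w)=(\overline Y-1)/D$ completes the derivation of Eq.~(\ref{eq.proj}).

\section{Derivation of Eqs.~(\ref{eq.all}) and (\ref{eq.slow})}

We first bound the Fisher information.
Let $\Gamma\equiv\nabla\mathbf w$, so that $\overline\Gamma=\|\mathbf w\|^2$, and let $m\equiv(\overline{\Gamma^2})^{1/2}\ge\|\mathbf w\|^2$.
The functional derivative of $\int\rho|\mathbf w|^2d\mathbf x$ is $2\nabla\cdot\mathbf w-|\mathbf w|^2$, whose gradient is $2\rho^{-1}\nabla\cdot(\rho\Gamma)$.
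Equations~(\ref{eq.fp}) and (\ref{eq.stiff}) therefore give
\begin{equation}
\frac{d}{dt}\|\mathbf w\|^2=-2\overline{\Gamma\nabla\mathbf v}=2\overline{\Gamma(\mathrm H-T\Gamma)}\le2m(1-T_cm).
\end{equation}
The right-hand side is negative whenever $\|\mathbf w\|^2>1/T_c$.
In a periodic state, it follows that
\begin{equation}
\|\mathbf w\|^2\le1/T_c\quad\text{at all times}.
\label{eq.S_fisher}
\end{equation}

We also need the dimensional form of the HWI inequality~\cite{Otto,Erbar}, whose short proof we recall.
Let $\mathbf y(\mathbf x)$ now be the optimal map between two states $\rho$ and $\rho'$ of the cycle, with Jacobian $Y$.
A change of variables and Jensen's inequality give
\begin{equation}
s(\rho')-s(\rho)=\overline{\ln Y}\le\ln\overline Y=\ln[1+(\mathbf w,\mathbf y-\mathbf x)]\le\ln[1+\|\mathbf w\|\,d(\rho,\rho')],
\label{eq.S_hwi}
\end{equation}
where $\mathbf w$ and the averages refer to $\rho$.

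Let the hot stroke be $0\le t\le t_h=\mathcal T_h/\epsilon$, and write $t_c=\tau_{\rm cyc}-t_h$, $\Delta s=\Delta S/n$, and $\ell=d(\rho_0,\rho_{t_h})$.
Let $A_h$ and $A_c$ be the integrals of $\|\mathbf v\|^2$ over the two strokes.
Equation~(\ref{eq.balance}) gives $Q_h/n=T_h\Delta s-A_h$ and $-Q_c/n=T_c\Delta s+A_c$.
By (A) and the Cauchy--Schwarz inequality, $A_h\ge\ell^2/t_h$ and $A_c\ge\ell^2/t_c$.
Hence, as in Refs.~\cite{Fu21,Nakazato},
\begin{equation}
\eta_{\rm C}-\eta=\frac{(T_c/T_h)A_h+A_c}{T_h\Delta s-A_h}
\ge\frac{\ell^2}{T_h(e^{\Delta s}-1)^2}\,K\epsilon .
\label{eq.S_loss}
\end{equation}
Equations~(\ref{eq.S_fisher}) and (\ref{eq.S_hwi}) give $\ell\ge\sqrt{T_c}\,(e^{\Delta s}-1)$, which proves Eq.~(\ref{eq.all}).

For the upper bound in Eq.~(\ref{eq.slow}), it suffices to consider engines with $\eta\ge\eta_{\rm C}-K\epsilon$.
For these, the equality in Eq.~(\ref{eq.S_loss}) implies $A_h\le T_h^2\Delta sK\epsilon/T_c$.
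For small $\epsilon$ we have $t_h\ge1$, so there is a time $t_1\in[0,1]$ at which $\|\mathbf v\|^2\le A_h$.
At that time,
\begin{equation}
T_h\|\mathbf w\|^2=(\mathbf w,\mathbf v)+\overline{\mathrm H}\le\sqrt{A_h}\,\|\mathbf w\|+1,
\qquad\text{so that}\qquad
\frac1{\|\mathbf w\|}\ge\sqrt{T_h}-\frac{\sqrt{A_h}}2 .
\end{equation}
Furthermore, $d(\rho_0,\rho_{t_1})\le\sqrt{A_h}$ by (A), and $s(\rho_{t_1})-s(\rho_0)\le\sqrt{A_h/T_c}$ by Eq.~(\ref{eq.S_fisher}).
We apply Eq.~(\ref{eq.S_hwi}) to $\rho_{t_1}$ and $\rho_{t_h}$ and use the triangle inequality.
For small $\epsilon$, this gives
\begin{equation}
\ell\ge\Big(\sqrt{T_h}-\frac{\sqrt{A_h}}2\Big)\Big(e^{\Delta s-\sqrt{A_h/T_c}}-1\Big)-\sqrt{A_h}
=\sqrt{T_h}\,(e^{\Delta s}-1)-O(\sqrt\epsilon),
\end{equation}
uniformly in the potential.
Equation~(\ref{eq.S_loss}) then yields $\eta\le\eta_{\rm C}-K\epsilon+O(\epsilon^{3/2})$.

Conversely, the second cycle of the example has $\ell=\sqrt{T_h}\,(e^{\Delta s}-1)$, $A_h=\ell^2/t_h$, and $A_c=\ell^2/t_c$.
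The equality in Eq.~(\ref{eq.S_loss}) gives $\eta=\eta_{\rm C}-K\epsilon+O(\epsilon^2)$ for this cycle, which completes the proof of Eq.~(\ref{eq.slow}).

\section{Violation of Eq.~(\ref{eq.main}) under a bound on the mean stiffness}

Fix $q$ and the corresponding units of the main text.
For large $N$, take $n=N+1$, $t_h=N^{-1/2}$, and
\begin{equation}
U=\tfrac12\kappa(t)x_0^2+\tfrac12\lambda(t)\sum_{i=1}^Nx_i^2 .
\end{equation}
Let $\xi$ be the width of $x_0$ and $\sigma$ the common width of the other coordinates.
Each obeys Eq.~(\ref{eq.width}) with its own stiffness.

On the hot stroke, we choose $\kappa=1/\xi^2$, so that $\xi^2=2a(t+ct_h)$, and we take $c=1/(e^6-1)$.
We also choose $\lambda=1-\kappa/N$ and $\sigma(0)=1$.
Since $\kappa/N=O(t_h)$, we have $\sigma(t_h)=1+at_h+O(t_h^2)$.
On the cold stroke, both widths return linearly in time, with $\dot\sigma=-b$.
Thus $t_c=at_h/b+O(t_h^2)$.

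All stiffnesses are positive.
On the hot stroke, $\overline{\mathrm H}=N/(N+1)$.
On the cold stroke, $\lambda\le q^2$ and $\kappa=O(\sqrt N)$.
Hence $\overline{\mathrm H}<1$ at all times for large $N$.

On the hot stroke, the coordinate $x_0$ gains entropy $3$, absorbs heat $3$, and has $\int_0^{t_h}\kappa\,dt=3/a$.
On the cold stroke, it dissipates $[\xi(t_h)-\xi(0)]^2/t_c\le2at_h/t_c=2b+o(1)$.
Its contribution to $\beta Q_h+Q_c$ is therefore at least $3(\beta-T_c)-2b-o(1)$.

For each of the other coordinates, we subtract $d(T_c\ln\sigma+2b\sigma)/dt$ from the weighted heat flux, which does not change the cycle integral.
The result is $b^2$ on the cold stroke.
On the hot stroke, it is
\begin{equation}
G(\sigma)-M(\sigma)\frac\kappa N-\beta\sigma^2\frac{\kappa^2}{N^2}=b^2-M(1)\frac\kappa N+O(t_h^2).
\end{equation}
These $N$ coordinates together contribute $Nb^2\tau_{\rm cyc}-3M(1)/a+o(1)$.
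Since $\beta-T_c-M(1)/a=b$, we conclude that
\begin{equation}
\beta Q_h+Q_c-nb^2\tau_{\rm cyc}\ge b-o(1)>0 .
\end{equation}
The engine therefore violates Eq.~(\ref{eq.global}), while its efficiency tends to $1-q^2$.
Otto cycles with the same efficiency as this engine obey Eq.~(\ref{eq.global}) and approach the bound in Eq.~(\ref{eq.main}).
The power of this engine must thus exceed that bound.

\end{document}
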